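\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{caption}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\etal{{et~al.}}
\newcommand{\opt}{\textsf{OPT}}
\newcommand{\len}{{\rm len}}
\newcommand{\dist}{{\rm dist}}

\title{\textsc{An Elementary Constant-Factor Approximation\\ for TSP with Disks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dumitrescu and T\'oth proved that a shortest tour visiting $n$ disks in the
plane, of arbitrary radii and with arbitrary overlaps, can be approximated
within a constant factor in polynomial time. Their proof uses an approximation
algorithm for disjoint disks, a quadtree decomposition, and the approximation of
weighted geometric hitting sets by LP rounding and derandomized quasi-uniform
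sampling. We give a short, self-contained proof that needs none of these, and
that yields an explicit ratio.

The tour follows a square, a minimum spanning tree, and some straight segments
attached to them. The new observation is that the best choice of these segments
can be computed \emph{exactly}, by a dynamic program that removes one triangle
at a time from a polygon.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the \emph{traveling salesman problem with neighborhoods} (TSPN)
is a finite collection of regions, and a \emph{tour} is a closed curve that
meets all of them. The goal is to find a tour of minimum length. The problem was
introduced by Arkin and Hassin~\cite{AH94}. Here the regions are disks in the
plane, with no restriction on their radii or on the way they overlap.

\paragraph{Related work.}
Constant ratios were first obtained for regions of comparable
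size~\cite{AH94,DM03} and for disjoint fat regions~\cite{BGK+05,EFS09}.
Mitchell~\cite{Mi10} treated disjoint connected regions by building an initial
network and then solving a covering problem in its faces, with the help of a
quadtree called the stratified grid.

The case of arbitrary disks was settled by Dumitrescu and T\'oth~\cite{DT17}.
They select disjoint disks greedily, visit them with the algorithm
of~\cite{BGK+05} or~\cite{EFS09}, and add a square. Using a stratified grid and
25 sentinel points per grid square, they turn the task of reaching the other
disks into a weighted hitting set problem for points and disks. That problem is
NP-hard in general, and they approximate it with a theorem of Chan, Grant,
K\"onemann, and Sharpe~\cite{CGKS12}, which rounds a linear program by a refined,
derandomized form of Varadarajan's quasi-uniform sampling. We know of no other
complete proof for arbitrary disks. (A manuscript of Mitchell proposes a constant
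ratio for all planar convex bodies. According to~\cite{DT17}, a complete proof
was not available; we have not checked that manuscript and do not use it.)

\paragraph{Degree of approximation.}
Points are disks of radius zero, so the problem is NP-hard~\cite{Pa77}. For
points there are approximation schemes~\cite{Ar98,Mi99}. For arbitrary connected
regions in the plane a ratio of $O(\log n)$ is achievable~\cite{MM95}, and the
problem is APX-hard~\cite{BGK+05}.

\paragraph{Our results.}
We give a simpler proof of the theorem of Dumitrescu and T\'oth, in the following
explicit form. Neither the constant nor the running time has been optimized.

\begin{theorem}\label{thm:disk}
There is a deterministic polynomial-time algorithm that takes any $n$ disks in
the plane and returns a tour at most $1368$ times as long as a shortest one.
\end{theorem}

The simplification comes from keeping a piece of information that is lost in the
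reduction to points and disks: the disks that remain to be visited all avoid a
connected network, and each new point is joined to that network by a segment.
These segments do not cross, and this makes the hitting set problem solvable
exactly (Lemma~\ref{lem:exact}). The proof has four lemmas and quotes no result
on TSPN or on hitting sets.

Several ingredients are borrowed. The overall plan is that of~\cite{DT17}: a
square, a greedy choice by increasing radius, and a hitting set whose weights are
distances to the initial network. Lemma~\ref{lem:tree} is a standard packing
argument of Vitali type, and Lemma~\ref{lem:short} is a grid-free version of the
charging arguments in~\cite{DT17,Mi10}. Our recurrence resembles the classical one
for minimum weight triangulation~\cite{Kl80}, which D\'iaz-B\'a\~nez
\etal~\cite{DKP+} adapted to a polygon that is not known in advance. Cutting a
triangulation along the cycles defined by a shallow spanning tree is due to Lipton
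and Tarjan~\cite{LT79}. Guessing separators in the nearest-neighbor structure of
an unknown solution is the method of Marx and Pilipczuk~\cite{MP15}, who build on
Har-Peled~\cite{HP14}; in our setting the separators have descriptions of constant
size, which gives polynomial time. Chan and Grant~\cite{CG14} gave an exact dynamic
program for a related covering problem, with pseudo-disks that share a point.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Definitions.}
Let $S$ be the given set of $n$ closed disks, let $\opt$ be a shortest tour for
$S$, and put $L=\len(\opt)$. The length of a curve is counted with multiplicity,
and the length of a set of segments is the sum of their lengths. We write
$B(x,r)$ for the closed disk of center $x$ and radius $r$. A disk $D$ has center
$c(D)$ and radius $r(D)$, and $2D=B(c(D),2r(D))$. The boundary and interior of a
set $X$ are $\partial X$ and $X^\circ$. We compute with exact real numbers; the bit
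model is discussed at the end of Section~\ref{sec:dp}.

\paragraph{Plane graphs.}
We use three textbook facts.
\begin{itemize}\itemsep 0pt
\item[(F1)] Edges of a Euclidean minimum spanning tree meet only at common endpoints.
\item[(F2)] A plane straight-line graph whose outer boundary is a convex polygon
extends to a triangulation of that polygon with the same vertices.
\item[(F3)] If $U$ is a spanning tree of a connected plane graph, then the duals of
the edges outside $U$ form a spanning tree of the dual graph. When this dual tree
is rooted at the outer face, the cycle in $U+e$ encloses exactly the faces below
the dual of $e$.
\end{itemize}

\paragraph{Shortest segments.}
For a point $x$ and a nonempty compact set $K$, let $x^K$ be the point of $K$
nearest to $x$, with ties broken lexicographically. We denote the segment $xx^K$ by
$[x,K]$ and call $x^K$ its \emph{foot}. The foot is its only point in $K$.

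\begin{lemma}\label{lem:cross}
If $[x,K]$ and $[y,K]$ share a point outside $K$, then one of them contains the other.
\end{lemma}
\begin{proof}
Let $z\notin K$ be a common point. If $z\neq x$, then $B(z,|zx^K|)$ lies in the
interior of $B(x,|xx^K|)$, except for the point $x^K$. So $z^K=x^K$, which also
holds if $z=x$. Likewise $z^K=y^K$. Thus both segments start at $z^K$ and pass
through $z$.
\end{proof}

\paragraph{Algorithm outline.}
Section~\ref{sec:pre} constructs a square $R$ and a tree $T$, of length $O(L)$,
such that every disk not yet visited lies in $R$ and is close to $T$ relative to
its radius. Section~\ref{sec:spokes} lists $O(n^2)$ segments attached to $T$,
called spokes, and shows that some spokes of total length $O(L)$ meet all these
disks. Section~\ref{sec:dp} computes the shortest such set of spokes. The tour
traverses the resulting connected graph twice.

\section{Preprocessing}\label{sec:pre}

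The algorithm begins with three steps.
\begin{enumerate}\itemsep 0pt
\item Find a smallest disk $B(o,\rho)$ that meets all disks of $S$. By Helly's
theorem it is determined by at most three of them, so it can be found by
enumeration. Since $\opt$ lies within distance $L/2$ of any of its points,
$2\rho\leq L$. If $\rho=0$, return the point $o$. Otherwise let $R$ be a square
circumscribed about $B(o,\rho)$, and let $S_0$ consist of the disks of $S$
contained in $R^\circ$. All other disks meet $\partial R$. If $S_0$ is empty,
return $\partial R$, whose length is at most $4L$.

\item Scan $S_0$ by increasing radius, and accept a disk $D$ if $2D$ is disjoint
from $2D'$ for all disks $D'$ accepted before. Let $I$ be the set of accepted disks
and $P$ the set of their centers. Put $h(x)=\dist(x,P)$.

\item Let $a$ be a corner and $e_0$ a side of $R$. Let $T$ be the union of a minimum
spanning tree of $P\cup\{a\}$ and the three sides of $R$ other than $e_0$. By (F1),
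and since $P\subset R^\circ$, this is a plane tree.
\end{enumerate}
Let $S'$ be the set of disks in $S_0$ that are disjoint from $T$. Every disk of
$S\setminus S'$ meets $T\cup e_0$.

\begin{lemma}\label{lem:tree}
\begin{enumerate}\itemsep 0pt
\item[{\rm (i)}] Every $D\in S_0$ satisfies $h(c(D))\leq 4r(D)$.
\item[{\rm (ii)}] Some tour $\Gamma$ for $S$ of length at most $2L$ passes through all points of $P$.
\item[{\rm (iii)}] $\len(T\cup e_0)\leq 8L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i)~The disk $2D$ meets $2D'$ for some $D'\in I$ with $r(D')\leq r(D)$, possibly
$D'=D$. Their centers are at distance at most $4r(D)$.

(ii)~We claim that $\sum_{D\in I}2r(D)\leq L$. If $|I|=1$, this follows from
$2r(D)\leq 2\rho$. Otherwise, for each $D\in I$, the closed curve $\opt$ meets $D$
and has a point outside $2D$, so it has length at least $2r(D)$ within $2D$. These
doubled disks are disjoint, and the claim follows. Now add to $\opt$ a detour of
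length at most $2r(D)$ to the center of each $D\in I$.

(iii)~By (ii), $P$ has a spanning tree of length at most $2L$. Joining $a$ to it
costs at most $\sqrt2\,L$, and $\partial R$ has length at most $4L$.
\end{proof}

\section{Hitting Sets for Spokes and Disks}\label{sec:spokes}

Let $Q$ consist of the intersection points of the boundary circles of pairs of
disks in $S'$, together with the points $u^D$ for $u\in P$ and $D\in S'$. Then
$|Q|\leq 2n^2$ and $Q\subset R^\circ\setminus T$. A \emph{spoke} is a segment $[q,T]$
with $q\in Q$. A set of spokes is a \emph{hitting set} if each disk of $S'$ meets
one of them.

\begin{lemma}\label{lem:short}
There is a hitting set of length at most $676L$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be as in Lemma~\ref{lem:tree}(ii). For $D\in S'$, pick
$p\in\Gamma\cap D$ and shrink $D$ to $p$ by homotheties centered at $p$. The quantity
$4\cdot\text{radius}-h(\text{center})$ is nonnegative at the start, by
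Lemma~\ref{lem:tree}(i), and it ends at $-h(p)<0$, since $P\subset T$. By continuity,
$D$ contains a disk
\[
D^*=B(z_D,\,h(z_D)/4)
\]
of positive radius that meets $\Gamma$. Start with $Z=\emptyset$, scan $S'$ in any
order, and add $z_D$ to $Z$ whenever $D^*$ contains no point of $Z$ yet. In the end
each disk of $S'$ contains a point of $Z$, and distinct points $z,z'\in Z$ satisfy
\begin{equation}\label{eq:sep}
|zz'|>\tfrac14\min\{h(z),h(z')\}.
\end{equation}

For $z\in Z$ let $B_z=B(z,h(z)/2)$. The closed curve $\Gamma$ comes within $h(z)/4$
of $z$ and passes through $P$, which is outside $B_z$. Hence it has length at least
$h(z)/2$ within $B_z$.

Next, no point $x$ lies in more than $169$ of the disks $B_z$. Indeed, $x\in B_z$
implies $|h(x)-h(z)|\leq |xz|\leq h(z)/2$, and so $|xz|\leq h(x)$ and
$h(z)\geq\frac23h(x)>0$. By~\eqref{eq:sep}, the disks of radius $h(x)/12$ around all
such points $z$ are disjoint. They lie in $B(x,13h(x)/12)$, so there are at most
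$13^2$ of them. It follows that
\[
\sum_{z\in Z}h(z)\leq 2\cdot169\cdot\len(\Gamma)\leq 676L.
\]

It remains to replace each $z\in Z$ by a spoke. Let $u\in P$ be nearest to $z$, let
$K$ be the intersection of the disks of $S'$ that contain $z$, and let $q=u^K$. As
$u\notin K$, the point $q$ is on the boundary of at least one of these disks. If it
is on the boundary of two, then $q\in Q$. If it is on the boundary of a single disk
$D$, then $K$ and $D$ coincide near $q$, so $q=u^D\in Q$ by convexity. The spoke
$[q,T]$ meets every disk of $S'$ that contains $z$, and its length is at most
$|qu|\leq|zu|=h(z)$.
\end{proof}

\section{Optimal Hitting Sets from Triangulations}\label{sec:dp}

Let $V$ consist of the vertices of $T$, the endpoints of all spokes, the centers of
the disks in $S'$, and the points $c^s$ for all such centers $c$ and all spokes $s$.
Then $|V|=O(n^3)$. A \emph{cell} is either the empty set or a closed simple polygon,
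with vertices in $V$, whose boundary consists of a path in $T$ (possibly empty) and
at most five further segments. A path in $T$ is determined by its ends, so there are
$O(|V|^6)$ cells. The square $R$ is one of them.

A \emph{label} is a spoke or the empty set. For a cell $C$ and labels $s,s'$, we
compute a set of spokes $F(C,s,s')$ that takes care of the disks centered in $C$,
given that $s$ and $s'$ are already paid for.

\begin{quote}
{\bf Spokes.} Set $F(\emptyset,s,s')=\emptyset$ for all labels $s,s'$. Process the
nonempty cells $C$ in an order compatible with inclusion. For labels $s,s'$, a
\emph{split} of $(C,s,s')$ consists of a nondegenerate triangle $\Delta$ with
vertices in $V$, two cells $C_1,C_2$, and a label $t$, such that
\begin{itemize}\itemsep 0pt
\item $C=\Delta\cup C_1\cup C_2$, and these three sets have disjoint interiors;
\item every disk of $S'$ with center in $\Delta$ meets $s\cup t\cup s'$.
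\end{itemize}
Let $F(C,s,s')$ be a shortest one among the sets
\begin{equation}\label{eq:rec}
F(C_1,s,t)\;\cup\;F(C_2,t,s')\;\cup\;\bigl(\{t\}\setminus\{s,s',\emptyset\}\bigr),
\end{equation}
over all splits for which the first two terms are defined. If there is no such split,
leave $F(C,s,s')$ undefined, with length $\infty$. Return $F(R,\emptyset,\emptyset)$.
\end{quote}

There are polynomially many cells, triangles and labels, so the procedure takes
polynomial time. By induction on $C$, whenever $F(C,s,s')$ is defined, each disk of
$S'$ centered in $C$ meets $s$, $s'$, or a spoke of $F(C,s,s')$. In particular the
output, if defined, is a hitting set.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[black!8] (1,0)--(1,1.6)--(1.9,2.6)--(4.1,1.75)--(4,1.2)--(4,0)--cycle;
\fill[black!8] (4,0)--(4,1.2)--(4.1,1.75)--(6.2,2.7)--(7,1.8)--(7,0)--cycle;
\fill[black!22] (1.9,2.6)--(4.1,1.75)--(6.2,2.7)--cycle;
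\draw[black!45] (1.9,2.6) circle (1.45);
\draw[black!45] (6.2,2.7) circle (1.3);
\draw[black!45] (4.1,1.75) circle (0.68);
\draw[line width=2pt] (0,0)--(8,0) node[right] {$T$};
\draw[very thick] (1,0)--(1,1.6) (4,0)--(4,1.2) (7,0)--(7,1.8);
\draw (1,1.6)--(1.9,2.6) (4,1.2)--(4.1,1.75) (7,1.8)--(6.2,2.7);
\draw[dashed] (1.9,2.6)--(6.2,2.7)--(4.1,1.75)--cycle;
\foreach \x/\y in {1.9/2.6,6.2/2.7,4.1/1.75,1/1.6,4/1.2,7/1.8}
  \fill (\x,\y) circle (1.6pt);
\node[above] at (1.9,2.6) {$u$};
\node[above] at (6.2,2.7) {$v$};
\node[below right] at (4.1,1.75) {$w$};
\node[above] at (4.1,2.66) {$e$};
\node at (4.1,2.17) {$\Delta$};
\node[left] at (1,0.6) {$\sigma(u)$};
\node[right] at (4,0.5) {$t$};
\node[right] at (7,0.6) {$\sigma(v)$};
\node at (2.5,0.6) {$C_{uw}$};
\node at (5.6,0.6) {$C_{wv}$};
\end{tikzpicture}
\caption{The cell $C_e$ (shaded) and its split. Spokes are thick, links are thin, and
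triangulation edges outside $U$ are dashed. Spokes and links inside $C_{uw}$ and
$C_{wv}$ are omitted.}
\label{fig:cell}
\end{figure}

\begin{lemma}\label{lem:exact}
Procedure {\bf Spokes} returns a hitting set of minimum length.
\end{lemma}
\begin{proof}
Fix a hitting set $H$ of minimum length. We build a triangulation of $R$ from $H$,
and show that it supplies splits of total cost at most $\len(H)$.

\smallskip\noindent\emph{The tree $U$.}
No spoke of $H$ contains another, so by Lemma~\ref{lem:cross} the spokes of $H$ are
disjoint outside $T$. Their union with $T$ is therefore a plane tree $K$. For each
$D\in S'$, call $[c(D),K]$ the \emph{link} of $D$. Since $K$ meets $D$, the link lies
in $D$ and hence avoids $T$. So its foot lies on exactly one spoke $s\in H$; this
spoke meets $D$, and the foot is $c(D)^s\in V$. By Lemma~\ref{lem:cross} again, any
two links are nested or disjoint outside $K$. Thus the union $U$ of $K$ and all links
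is a plane tree. Its vertices are the vertices of $T$, the endpoints of the spokes in
$H$, and the endpoints of the links. All of them belong to $V$.

For $s\in H$, let $A_s$ be the union of $s\setminus T$ and the links whose foot is on
$s$. The sets $A_s$ are connected, and they partition $U\setminus T$. Give a vertex $v$
of $U$ the label $\sigma(v)=s$ if $v\in A_s$, and $\sigma(v)=\emptyset$ if $v\in T$.
We have just seen that
\begin{equation}\label{eq:label}
\text{every disk $D\in S'$ meets $\sigma(c(D))$.}
\end{equation}

\smallskip\noindent\emph{The cells $C_e$.}
The tree $U$ lies in $R$ and meets $e_0$ only at its endpoints. By (F2), extend $U+e_0$
to a triangulation of $R$ with the same vertices. For an edge $e$ of $U$, put
$C_e=\emptyset$. For any other edge $e=uv$ of the triangulation, let $C_e$ be the closed
polygon bounded by the cycle in $U+e$; see Fig.~\ref{fig:cell}.

The path from $u$ to $v$ in $U$ follows parts of at most one link and one spoke to $T$,
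runs along $T$, and then follows parts of at most one spoke and one link to $v$. The
only exception is when $u$ and $v$ lie in the same set $A_s$; then it stays in $A_s$
and consists of at most three segments. In both cases $C_e$ is a cell, and
\begin{equation}\label{eq:boundary}
A_s\cap\partial C_e=\emptyset\quad\text{for all } s\in H\setminus\{\sigma(u),\sigma(v)\}.
\end{equation}

\smallskip\noindent\emph{The induction.}
Let $H_e=\{s\in H: A_s\subset C_e^\circ\}$. We prove, by induction on the number of
triangles in $C_e$, that for every edge $e=uv$, in either orientation,
\begin{equation}\label{eq:claim}
\len\bigl(F(C_e,\sigma(u),\sigma(v))\bigr)\leq\len(H_e).
\end{equation}
For an edge of $U$ both sides are zero. Otherwise let $\Delta=uvw$ be the triangle of
the triangulation that is incident to $e$ and lies in $C_e$, and let $t=\sigma(w)$. By
(F3), $C_e=\Delta\cup C_{uw}\cup C_{wv}$ with disjoint interiors. The center of each disk
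of $S'$ is a vertex, so the only centers in $\Delta$ are among $u,v,w$.
By~\eqref{eq:label}, $(\Delta,C_{uw},C_{wv},t)$ is a split of $(C_e,\sigma(u),\sigma(v))$.

The sets $H_{uw}$ and $H_{wv}$ are disjoint subsets of $H_e$. If the last term
of~\eqref{eq:rec} is nonempty, then $t\in H\setminus\{\sigma(u),\sigma(v)\}$. In that case
the connected set $A_t$ contains $w\in C_e$ and avoids $\partial C_e$
by~\eqref{eq:boundary}, so $t\in H_e$. Moreover $t\notin H_{uw}\cup H_{wv}$, because $w$ is
interior to neither $C_{uw}$ nor $C_{wv}$. By the induction hypothesis, the three terms
of~\eqref{eq:rec} therefore have total length at most $\len(H_e)$. This
proves~\eqref{eq:claim}.

Finally, $C_{e_0}=R$ and both endpoints of $e_0$ have the label $\emptyset$. Hence
$F(R,\emptyset,\emptyset)$ is defined and has length at most $\len(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
Run the steps of Section~\ref{sec:pre}. If Step~1 returns a tour, its length is at most
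$4L$. Otherwise run {\bf Spokes}, and let $G$ be the union of $T$, $e_0$, and the returned
spokes. The graph $G$ is connected and meets every disk of $S$. By
Lemmas~\ref{lem:tree}(iii), \ref{lem:short} and~\ref{lem:exact}, its length is at most
$8L+676L=684L$. A closed walk that uses each edge of $G$ twice is a tour of length at most
$1368L$. All steps are deterministic and take polynomial time.
\end{proof}

\paragraph{Remark.}
For rational input, every point of $V$ is obtained from a bounded number of input disks and
has algebraic coordinates of bounded degree. So all geometric tests take polynomial time in
the bit model. Long sums of radicals arise only in comparing the sets~\eqref{eq:rec}.
Lemma~\ref{lem:exact} and its proof hold for arbitrary positive weights on the spokes, so we
may round each spoke length up to a rational number, by a factor of at most $1+1/1400$.
This adds less than $L/2$ to $\len(G)$, which is absorbed by the slack in
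Lemma~\ref{lem:tree}(iii), whose proof gives $(6+\sqrt2)L$.

\section{Conclusions}\label{sec:conclusion}

A constant ratio for TSP with disks follows from two packing arguments and one dynamic
program. The entire loss in the ratio occurs in the packing arguments and in doubling the
edges, since the hitting set problem is solved exactly. The price of this simplicity is a
running time of high polynomial degree. We close with three questions, the last two of which
were raised in~\cite{DT17}.

\begin{enumerate}\itemsep 0pt
\item Can a hitting set of spokes within a constant factor of the minimum be found in
near-linear time?
\item Is a constant ratio possible for pseudo-disks? Our links are noncrossing because all
regions are balls of the same metric, and a substitute for this property would be needed.
\item Is a constant ratio possible for arbitrary balls in $\mathbb{R}^3$? The packing
arguments do not depend on planarity, but Lemma~\ref{lem:exact} does.
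\end{enumerate}

\end{document}
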